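\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\alg}{\mathfrak{A}}

\begin{document}

\title{Jarzynski's inequality on the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarzynski's inequality bounds the average work by the change of the free energy, whatever the duration of the process. In this paper we show that causality adds a positive finite-time term to it, and we find the optimal universal form of this term. We consider a quantum field theory or a lattice system in $d$ dimensions that is driven, with arbitrary strength, in a bounded region for a time $\tau$. We derive an exact lower bound on the dissipated work that contains only equilibrium means and variances. For short-range correlations and large $\tau$, it becomes the Landau--Lifshitz minimal work of a fluctuation of entropy and conserved charges in a ball of radius $v\tau/2$, where $v$ is the signal velocity. The constant is optimal in every dimension, since a scalar field attains it. It is also attained in unitary conformal field theories in one spatial dimension. There the least work dissipated in deforming the local velocity is asymptotically $3(\Delta S)^2/(2\pi c\tau)$, with $c$ the central charge.
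\end{abstract}

\maketitle

\section{Introduction}

The Jarzynski equality (JE)~\cite{Jar} constrains the work $W$ done on a system that starts in equilibrium and is then driven by an arbitrary protocol. In the grand canonical ensemble it reads
\begin{equation}
\langle e^{-\beta W}\rangle \ = \ e^{-\beta\Delta\Omega}\, ,
\label{JE}
\end{equation}
where $\beta=1/T$ and $\Delta\Omega$ is the difference of the equilibrium grand potentials. We set $k_B$, $\hbar$ and the speed of light to one. Convexity of the exponential turns JE into \emph{Jarzynski's inequality} (JI),
\begin{equation}
\Sigma \ \equiv \ \beta\left(\langle W\rangle-\Delta\Omega\right) \ \geq \ 0\, .
\label{JI}
\end{equation}

Castellanos and Jizba~\cite{CJ} recently derived versions of JI for chemical systems and, from the Bogoliubov--Feynman (BF) inequality, for quantum field theory (QFT). Their field-theoretical average uses the initial Hamiltonian only, so it equals the work of a sudden quench. They propose real-time evolution as the next step. For the real-time work, (\ref{JE}) and (\ref{JI}) are known both in quantum mechanics~\cite{Tasaki} and in QFT~\cite{BD,Flo}, and the BF inequality has a von Neumann algebraic form~\cite{Reible}. None of these lower bounds depends on the duration $\tau$ of the process.

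Positive corrections to JI are known in special settings. Corrections of order $1/\tau$ have been obtained for Langevin dynamics~\cite{Aurell}, for slow driving~\cite{SC}, and for a resonant level at strong coupling~\cite{RP}. Weakly driven critical systems were treated in Refs.~\cite{Xia,Cav}. A reservoir of finite heat capacity $C$ forces a correction of order $(\Delta S)^2/C$~\cite{RW,RAM}, which disappears in the thermodynamic limit. Masanes and Oppenheim~\cite{MO} argued that only a finite part of a reservoir is accessible in finite time. The work closest to ours is that of Shiraishi and Tajima~\cite{ST}. They used the Lieb--Robinson bound to keep a cyclic engine below the Carnot efficiency by an amount proportional to the inverse volume of a light cone. The physical picture behind our result, and the power $\tau^{-d}$, are thus due to these authors. The bound of Ref.~\cite{ST} concerns lattice baths and is written in terms of the heat actually exchanged. Its constant is not shown to be optimal.

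Our aim is a sharp bound that needs only equilibrium data and that also covers QFT and chemical work. Let a system in $d$ spatial dimensions be driven inside a fixed bounded region, between two fixed Hamiltonians. Let
\begin{equation}
\bm D \ = \ (\Delta S,\Delta N_1,\ldots,\Delta N_k)
\end{equation}
list the differences of the equilibrium entropy and of the conserved charges, and let $\chi$ be their bulk covariance matrix per unit volume. We write $\Sigma_{\min}(\tau)$ for the least value of $\Sigma$ over all protocols of duration $\tau$, in the thermodynamic limit. We prove an exact bound for every $\tau$. For equilibrium states with short-range correlations it implies
\begin{equation}
\liminf_{\tau\to\infty}\ \Vol(v\tau/2)\,\Sigma_{\min}(\tau) \ \geq \ \tfrac12\,\bm D\cdot\chi^{-1}\bm D\, .
\label{main}
\end{equation}
Here $\Vol(r)$ is the volume of a ball of radius $r$, and $v$ is the speed of light or a Lieb--Robinson velocity. We assume neither Markovian dynamics nor weak coupling, and the driving may be arbitrarily strong and fast. We also show that equality in (\ref{main}) occurs in every dimension.

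We proceed in four steps. In Sec.~\ref{S2} we derive a remainder for JI from any operator that commutes with the evolution. In Sec.~\ref{S3} causality supplies such an operator in QFT, which leads to (\ref{main}). Section~\ref{S4} treats lattice systems. In Sec.~\ref{S5} we saturate the bound in two classes of field theories. Section~\ref{S6} contains our conclusions, and Appendix~\ref{A} verifies the equilibrium assumptions for lattice systems at high temperature.

\section{Jarzynski's inequality with a remainder\label{S2}}

\subsection{Work statistics}

Let $H(t)$ run from $H_0$ at $t=0$ to $H_1$ at $t=\tau$, with propagator $U(t,s)$. Let $\bm N=(N_1,\ldots,N_k)$ be commuting charges that also commute with $H(t)$ at all times. In a chemical system these are, for instance, the numbers of atoms of each element. The two equilibrium states are
\begin{equation}
\rho_i = e^{-K_i}\, ,\qquad K_i=\beta\,(H_i-\bm\mu\cdot\bm N-\Omega_i)\, ,
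\end{equation}
with $i=0,1$. Averages in $\rho_i$ are denoted by $\langle\cdots\rangle_i$, so that $\langle K_i\rangle_i=S_i$. We work in a finite volume, where $\rho_i$ is a density matrix, and assume that $K_i$ and $\bm N$ have finite variances in it. The system starts in $\rho_0$ and need not be in equilibrium at any later time.

Choose joint eigenbases $|n\rangle$ of $H_0,\bm N$ and $|m\rangle$ of $H_1,\bm N$. The corresponding eigenvalues of $\rho_0$ and $\rho_1$ are $p_n$ and $p'_m$. It will be important to refer the evolution to the \emph{middle} of the protocol, so we define
\begin{equation}
u \ = \ e^{iH_1\tau/2}\,U(\tau,0)\,e^{iH_0\tau/2}\, .
\label{u}
\end{equation}
The elements $u_{mn}=\langle m|u|n\rangle$ differ from those of $U(\tau,0)$ by phases only. On the pairs $(m,n)$ with $u_{mn}\neq0$ we have two probability distributions,
\begin{equation}
P=p_n|u_{mn}|^2\, ,\qquad Q=p'_m|u_{mn}|^2\, .
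\end{equation}
Since the charges are conserved, $\sigma\equiv\ln(P/Q)$ equals $\beta(W-\Delta\Omega)$, where $W$ is the difference of the two energies~\cite{Tasaki}. Thus JE expresses the normalization of $Q$, and
\begin{equation}
\Sigma \ = \ \sum P\ln(P/Q)\, .
\end{equation}

\subsection{Operators that commute with the evolution}

Let $B$ be a symmetric operator, defined on both eigenbases, that commutes with $u$ in the sense that
\begin{equation}
\langle Bm|u|n\rangle \ = \ \langle m|u|Bn\rangle \quad\text{for all } m,n\, .
\label{comm}
\end{equation}
For a real number $\alpha$ we set
\begin{align}
A_i&=\alpha K_i-B\, , & a_i&=\langle A_i\rangle_i\, ,\nonumber\\
C_i&=\langle (A_i-a_i)^2\rangle_i\, , & D&=a_1-a_0\, ,
\label{defs}
\end{align}
and we suppose that $C_0$ and $C_1$ are finite. All of these are equilibrium quantities. Next, define
\begin{align}
x_{mn}&=\langle m|u(A_0-a_0)|n\rangle\, ,\nonumber\\
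y_{mn}&=\langle (A_1-a_1)m|u|n\rangle\, .
\end{align}
By (\ref{comm}), $B$ drops out of their difference,
\begin{equation}
y_{mn}-x_{mn} \ = \ (\alpha\sigma-D)\,u_{mn}\, .
\label{yx}
\end{equation}
Unitarity of $u$ gives
\begin{align}
\sum p_n\bar u_{mn}x_{mn}&=0\, , & \sum p_n|x_{mn}|^2&=C_0\, ,\nonumber\\
\sum p'_m\bar u_{mn}y_{mn}&=0\, , & \sum p'_m|y_{mn}|^2&=C_1\, ,
\end{align}
with sums over all $m,n$. Hence the real random variables $X=\mathrm{Re}(x_{mn}/u_{mn})$ and $Y=\mathrm{Re}(y_{mn}/u_{mn})$ satisfy
\begin{gather}
\sum PX=0\, ,\qquad \sum PX^2\leq C_0\, ,\nonumber\\
\sum QY=0\, ,\qquad \sum QY^2\leq C_1\, ,\nonumber\\
w\ \equiv\ Y-X\ =\ \alpha\sigma-D\, .
\label{XY}
\end{gather}
The rest of the argument uses nothing but (\ref{XY}).

\subsection{The remainder}

Fix $0<\theta<1$, write $\bar\theta=1-\theta$, and introduce
\begin{equation}
M=\bar\theta P+\theta Q\, ,\quad \Gamma=\frac{PQ}{M}\, ,\quad Z=\frac{\bar\theta PX+\theta QY}{M}\, ,
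\end{equation}
together with the sums
\begin{equation}
I=\sum\frac{(P-Q)^2}{M}\, ,\quad G=\sum\Gamma\, ,\quad J=\sum\Gamma\sigma\, .
\end{equation}
Direct substitution yields three identities, valid for each pair $(m,n)$:
\begin{align}
\Gamma+\theta\bar\theta\,(P-Q)^2/M&=\theta P+\bar\theta Q\, ,\nonumber\\
MZ^2+\theta\bar\theta\,\Gamma w^2&=\bar\theta PX^2+\theta QY^2\, ,\nonumber\\
(P-Q)Z&=PX-QY+\Gamma w\, .
\end{align}
Summing them and using (\ref{XY}), we get
\begin{gather}
G+\theta\bar\theta I=1\, ,\label{s1}\\
\sum MZ^2+\theta\bar\theta\sum\Gamma w^2\leq C_\theta\equiv\bar\theta C_0+\theta C_1\, ,\label{s2}\\
\sum(P-Q)Z=\sum\Gamma w=\alpha J-DG\, .\label{s3}
\end{gather}
The first two relations ensure that the sums in the third converge absolutely. We apply the Cauchy--Schwarz inequality to each of the two sums in (\ref{s3}),
\begin{align}
(\alpha J-DG)^2&\leq I\sum MZ^2\, ,\nonumber\\
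(\alpha J-DG)^2&\leq G\sum\Gamma w^2\, .
\end{align}
We multiply the first line by $G$ and the second by $\theta\bar\theta I$, and add them. With (\ref{s1}) and (\ref{s2}) this gives
\begin{equation}
(\alpha J-DG)^2 \ \leq \ I\,G\,C_\theta\, .
\label{CS}
\end{equation}

It remains to control $J$. From $1-Q/P\leq\sigma\leq P/Q-1$ we have
\begin{equation}
\frac{Q(P-Q)}{M} \ \leq \ \Gamma\sigma \ \leq \ \frac{P(P-Q)}{M}\, .
\end{equation}
Since $P=M+\theta(P-Q)$ and $Q=M-\bar\theta(P-Q)$, summation yields $-\bar\theta I\leq J\leq\theta I$. Therefore $\alpha DJ\leq\kappa_\theta I$, where
\begin{equation}
\kappa_\theta \ = \ \max\left(\theta\alpha D,\,-\bar\theta\alpha D\right)\, .
\end{equation}
The left side of (\ref{CS}) is then at least $D^2G^2-2\kappa_\theta IG$. Dividing by $G>0$ and using (\ref{s1}), we obtain
\begin{equation}
I \ \geq \ \frac{D^2}{C_\theta+2\kappa_\theta+\theta\bar\theta D^2}\, .
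\end{equation}
Finally, an elementary integration shows that
\begin{equation}
\int_0^1\theta\,\frac{(P-Q)^2}{M}\,d\theta \ = \ P\ln\frac PQ-P+Q\, ,
\end{equation}
so that $\Sigma=\int_0^1\theta I\,d\theta$. We conclude that
\begin{align}
\Sigma \ &\geq \ \int_0^1\frac{\theta D^2\,d\theta}{C_\theta+2\kappa_\theta+\theta\bar\theta D^2}\nonumber\\[1mm]
&\geq \ \frac{3D^2}{2C_0+4C_1+8|\alpha D|+D^2}\, .
\label{rem}
\end{align}
The second line is Jensen's inequality for the probability measure $2\theta\,d\theta$. For $D=0$ both bounds are read as zero.

We add three comments on (\ref{rem}).

\begin{enumerate}
\item The integral representation of $\Sigma$ is due to Nishiyama and Sason~\cite{NS}. Its use with the Nussbaum--Szko\l a distributions $P,Q$~\cite{NSz} and with ratios of matrix elements is due to Salazar~\cite{Sal}. For $\alpha=0$, the first line of (\ref{rem}) reduces to their bound. That bound involves one observable and its variance in the \emph{evolved} state. For the energy, this variance depends on the protocol and can be arbitrarily large. The new step is to use two observables, whose difference in (\ref{XY}) is tied to $\sigma$ itself. No nonequilibrium variance then appears.

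\item For a sudden quench, $u=1$ and $\langle W\rangle=\langle H_1-H_0\rangle_0$. In this case (\ref{rem}) sharpens the BF inequality, and with it the field-theoretical JI of Ref.~\cite{CJ}.

\item The choice $\alpha=1$, $B=0$ is always allowed. It gives $D=\Delta S$, with $C_i$ the heat capacities of the whole system, and so a finite-size correction like those of Refs.~\cite{RW,RAM}. To obtain a bound that survives the thermodynamic limit, we need a $B$ that removes most of the heat capacity.
\end{enumerate}

\section{Relativistic field theories\label{S3}}

\subsection{Exact bound for any duration}

Consider a QFT on a $d$-dimensional torus of side $L$, with a homogeneous bulk Hamiltonian $H_\bb$. Let $\alg_r$ be the von Neumann algebra of observables in the ball $|x|<r$ at time zero. Causality states that~\cite{Haag}
\begin{equation}
e^{iH_\bb s}\,\alg_r\,e^{-iH_\bb s} \ \subset \ \alg_{r+|s|}\, .
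\label{caus}
\end{equation}
Throughout, $L$ is taken larger than the diameters of all balls that occur. The system is driven by
\begin{equation}
H(t)=H_\bb+V(t)\, ,\qquad V(t)\in\alg_R\, .
\end{equation}
Here $V(t)$ is self-adjoint, piecewise continuous in time and charge conserving. It is otherwise arbitrary, and there is no restriction on its norm. The driven region may contain an additional system, such as a molecule or a memory, whose observables we include in $\alg_R$.

We factorize (\ref{u}) as
\begin{align}
u \ = \ &\left[e^{iH_1\tau/2}e^{-iH_\bb\tau/2}\right]\left[e^{iH_\bb\tau/2}U(\tau,0)\,e^{iH_\bb\tau/2}\right]\nonumber\\
&\times\left[e^{-iH_\bb\tau/2}e^{iH_0\tau/2}\right]\, .
\label{fact}
\end{align}
The middle factor is the time-ordered exponential of $e^{iH_\bb s}V(s+\tau/2)e^{-iH_\bb s}$ over $|s|\leq\tau/2$. The outer factors are ordered exponentials of the same kind, built from $V(\tau)$ with $0\leq s\leq\tau/2$ and from $V(0)$ with $-\tau/2\leq s\leq0$. By (\ref{caus}), every term of the three Dyson series lies in $\alg_{R+\tau/2}$. Hence
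\begin{equation}
u\in\alg_r \quad\text{for}\quad r\geq R+\tau/2\, .
\label{loc}
\end{equation}
We also admit unbounded $V(t)$, provided that the three factors in (\ref{fact}) belong to $\alg_{R+\tau/2}$. This is the meaning of locality for such driving, and it holds in the examples of Sec.~\ref{S5}.

Now fix a vector $\bm\zeta=(\alpha,\bm\nu)$. The conserved quantity
\begin{equation}
\alpha\beta\,(H_\bb-\bm\mu\cdot\bm N)+\bm\nu\cdot\bm N
\label{charge}
\end{equation}
is the integral of a local density. Let $E_r$ be its exterior part. To define it, we integrate the density with a smooth weight that vanishes near the ball of radius $r$ and rises to one across a shell of fixed width. If necessary, we also average over a short time interval. We use only the following standard properties, which we take as assumptions on the theory: $E_r$ is self-adjoint, commutes with $\alg_r$, and has finite variance in $\rho_0$ and $\rho_1$.

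By (\ref{loc}) and charge conservation, $B=E_r-\bm\nu\cdot\bm N$ satisfies (\ref{comm}). The quantities (\ref{defs}) become
\begin{align}
A_i&=\alpha K_i+\bm\nu\cdot\bm N-E_r\, ,\nonumber\\
D&=\bm\zeta\cdot\bm D-\left(\langle E_r\rangle_1-\langle E_r\rangle_0\right)\, .
\label{AD}
\end{align}
Up to a constant, $A_i$ is the part of the conserved quantity that lies in and near the ball. Thus \emph{every local protocol of duration $\tau$ obeys (\ref{rem}), with the equilibrium data (\ref{AD}), for every $\bm\zeta$ and every $r\geq R+\tau/2$.} The variances $C_i$ now refer to the ball and not to the whole system.

\subsection{Long protocols}

We keep $R$, $H_0$ and $H_1$ fixed as $\tau$ varies, and define
\begin{equation}
\Sigma_{\min}(\tau) \ = \ \liminf_{L\to\infty}\ \inf_{V}\ \Sigma\, .
\end{equation}
The limit is taken along a sequence of sizes on which $\bm D$ converges. Let $\chi$ be the covariance matrix per unit volume of $\beta(H_\bb-\bm\mu\cdot\bm N)$ and $\bm N$ in the infinite bulk. We take it to be finite and positive definite, and we choose $\bm\zeta=\chi^{-1}\bm D$.

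By short-range correlations we mean the two conditions
\begin{gather}
\lim_{r\to\infty}\ \limsup_{L\to\infty}\ \left|\langle E_r\rangle_1-\langle E_r\rangle_0\right| \ = \ 0\, ,\label{E1}\\
\limsup_{r\to\infty}\ \limsup_{L\to\infty}\ \frac{C_i}{\Vol(r)} \ \leq \ \bm\zeta\cdot\chi\bm\zeta\, .\label{E2}
\end{gather}
The first says that a local change of the Hamiltonian is screened. The second says that fluctuations in a large ball are extensive, with their thermodynamic value. Neither involves the driven dynamics.

Put $r=R+\tau/2$ and $\mathcal Q=\bm D\cdot\chi^{-1}\bm D$. Then $D\to\mathcal Q$ by (\ref{E1}), while $C_i\leq[\mathcal Q+o(1)]\Vol(r)$ by (\ref{E2}). The terms $|\alpha D|$ and $D^2$ in the denominator of (\ref{rem}) stay bounded. For $\mathcal Q>0$ we therefore have
\begin{equation}
\Sigma_{\min}(\tau) \ \geq \ \frac{3\mathcal Q^2\,[1-o(1)]}{6\mathcal Q\,\Vol(\tau/2)}\, ,
\label{asy}
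\end{equation}
which is (\ref{main}) with $v=1$. For $\mathcal Q=0$, (\ref{main}) follows from JI.

Two features of this result should be pointed out.

\begin{enumerate}
\item The matrix $\chi/T$ is the Hessian of the pressure with respect to $(T,\bm\mu)$. Hence $T\chi^{-1}$ is the Hessian of the energy density with respect to the densities of entropy and charge. The bound on $\langle W\rangle-\Delta\Omega$ is therefore the Landau--Lifshitz minimal work~\cite{LL} of a fluctuation $-\bm D$ in a ball of radius $\tau/2$. Without charges, $\chi$ is the specific heat $c_V$, and
\begin{equation}
\langle W\rangle \ \geq \ \Delta F+\frac{T(\Delta S)^2}{2c_V\Vol(\tau/2)}\,[1-o(1)]\, .
\label{thermal}
\end{equation}

\item If $\bm D\neq0$, then $\Sigma_{\min}(\tau)>0$ for \emph{every} finite $\tau$. Indeed, we may take $r$ so large that $D\neq0$. No local control, however strong, can then saturate JI in finite time, even in an infinite system.
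\end{enumerate}

\section{Lattice systems\label{S4}}

On a lattice the light cone has tails, so (\ref{comm}) holds only approximately. We first show that (\ref{rem}) is stable under such an error.

Suppose that the Hilbert space is finite dimensional and that $\|[B,u]\|\leq\delta$. Then (\ref{yx}) holds with $y_{mn}$ replaced by $y'_{mn}=y_{mn}+\langle m|[B,u]|n\rangle$. The triangle inequality gives $\sum p'_m|y'_{mn}|^2\leq(\sqrt{C_1}+\delta)^2$. The $Q$-average of $\mathrm{Re}(y'_{mn}/u_{mn})$ is
\begin{equation}
\eta=\mathrm{Re}\,\Tr\left(\rho_1[B,u]u^\dagger\right)\, ,\qquad|\eta|\leq\delta\, .
\end{equation}
With $Y=\mathrm{Re}(y'_{mn}/u_{mn})-\eta$ we recover (\ref{XY}), and hence (\ref{rem}), after the replacements
\begin{equation}
D\to D+\eta\, ,\qquad C_1\to(\sqrt{C_1}+\delta)^2\, .
\label{stab}
\end{equation}

Consider now finite-dimensional spins in a box of side $L$ in $\mathbb Z^d$, centered at the origin. Let $H_\bb=\sum_xh_x$ be translation invariant away from the boundary, with $h_x$ supported within a distance $r_0$ of $x$. The charges are sums of on-site terms, and $V(t)$ acts in the region $|x|\leq R$. We write (\ref{charge}) as $\sum_xe_x$, with $e_x$ the corresponding local terms, and set $E_r=\sum_{|x|>r}e_x$.

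The Lieb--Robinson bound~\cite{LR,NaS} provides $v,\gamma>0$ with the following property. If $H'$ is any partial sum of the $h_x$, and $O(s)=e^{iH's}Oe^{-iH's}$, then
\begin{equation}
\|[O(s),O']\|\leq\mathrm{const}\,\|O\|\|O'\|\,e^{-\gamma(|x-y|-v|s|)}
\label{LRb}
\end{equation}
for operators $O$ and $O'$ supported within $r_0$ of $x$ and $y$. In this section, constants do not depend on $L$, $r$, $\tau$ or the protocol.

Let $h_\partial$ be the sum of the terms $h_x$ whose supports meet the driven region, and take $H'=H_\bb-h_\partial$. For $O=e_x$ with $|x|>R+r_0$, the operator $O(s)$ acts trivially on that region and so commutes with $V(t)$. Consequently,
\begin{align}
&\frac{d}{ds}\,U(s,0)^\dagger\,O(t-s)\,U(s,0)\nonumber\\
&\qquad=\ i\,U(s,0)^\dagger\,[h_\partial,O(t-s)]\,U(s,0)\, ,
\end{align}
and integration gives
\begin{equation}
\|U(t,0)^\dagger OU(t,0)-O(t)\|\leq\int_0^t\|[h_\partial,O(s)]\|\,ds\, .
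\label{Duh}
\end{equation}
The right side does not depend on $V$. The same estimate thus holds for the constant Hamiltonians $H_0$ and $H_1$, and for evolution backward in time, with $s\to-s$.

We write $u=u_+u_-$, where
\begin{equation}
u_+=e^{iH_1\tau/2}U(\tau,\tau/2)\, ,\quad u_-=U(\tau/2,0)\,e^{iH_0\tau/2}\, .
\end{equation}
The norm $\|[O,u_-]\|$ is the distance between the operators obtained by evolving $O$ for a time $\tau/2$ with $H(t)$ and with $H_0$. By (\ref{Duh}), both are close to $O(\tau/2)$. In the same way, $\|[O,u_+]\|$ compares two backward evolutions that are close to $O(-\tau/2)$. Hence
\begin{align}
\|[e_x,u]\| \ &\leq \ 2\int_{-\tau/2}^{\tau/2}\|[h_\partial,e_x(s)]\|\,ds\nonumber\\
&\leq \ \mathrm{const}\ e^{-\gamma(|x|-v\tau/2)}\, .
\end{align}
For $B=E_r-\bm\nu\cdot\bm N$ and $r>R+r_0$, summation over $|x|>r$ yields
\begin{equation}
\delta \ \leq \ \mathrm{const}\ r^{d-1}e^{-\gamma(r-v\tau/2)}\, .
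\label{delta}
\end{equation}
Equations (\ref{rem}), (\ref{AD}), (\ref{stab}) and (\ref{delta}) constitute the exact lattice bound.

With $r=v\tau/2+\sqrt\tau$ we have $\delta\to0$ and $\Vol(r)/\Vol(v\tau/2)\to1$. The argument leading to (\ref{asy}) then proves (\ref{main}) under the conditions (\ref{E1}) and (\ref{E2}). Appendix~\ref{A} shows that these conditions hold for every such lattice system at sufficiently high temperature.

\section{Saturation of the bound\label{S5}}

\subsection{Chemical work in any dimension}

Consider a free massless scalar field on the torus, at $\mu=0$, with
\begin{equation}
H(t)=\frac12\int d^dx:\!\left[(\pi-\lambda(t)g)^2+(\nabla\phi)^2\right]\!:\, .
\label{scalar}
\end{equation}
We take $\phi$ to be compact, with no winding, so that the charge $N=\int\pi$ is quantized and the Gibbs states exist. The algebra $\alg_r$ is generated by $\pi$ and $\nabla\phi$ in the ball. The function $g\geq0$ is smooth and supported in $|x|<R$, and $q=\int g$ is a multiple of the charge quantum. As $\lambda$ goes from $0$ to $1$, the protocol switches on a local chemical potential.

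The Hamiltonians $H_0$ and $H_1$ are related by the shift $\pi\to\pi-g$. This shift is unitary but changes the charge. Therefore $\Delta\Omega=\Delta S=0$ and $\Delta N=q$. Charge conjugation makes $\chi$ diagonal, and its charge entry is $T$. Thus $\bm\zeta$ has only a charge component, which we rescale to one.

Take $A_i=\int f\pi$, where $f$ equals one near the ball of radius $r$ and falls to zero across a shell of unit width. Since $\langle\pi\rangle_0=0$ and $\langle\pi\rangle_1=g$, condition (\ref{E1}) holds identically. As $L\to\infty$, both variances tend to
\begin{align}
&\int\!\frac{d^dk}{(2\pi)^d}\,|\hat f(k)|^2\,\frac{|k|}{2}\coth\frac{\beta|k|}{2}\nonumber\\
&\quad\leq\ T\|f\|_2^2+\tfrac12\|f\|_2\|\nabla f\|_2\ =\ T\Vol(r)\,[1+o(1)]\, ,
\end{align}
where we used $\coth z\leq1+1/z$. This verifies (\ref{E2}). By (\ref{main}), all local charge-conserving protocols from $H_0$ to $H_1$, including nonlinear ones, require asymptotically at least the work $q^2/[2\Vol(\tau/2)]$.

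We now attain this value within the family (\ref{scalar}). The factors in (\ref{fact}) are Weyl operators, and they are local because the wave equation propagates at unit speed. For a real normal mode with $k\neq0$, the combination $z_k=\pi_k-\lambda g_k+i|k|\phi_k$ obeys
\begin{equation}
\dot z_k \ = \ i|k|z_k-\dot\lambda\,g_k\, ,
\end{equation}
and its initial mean vanishes. The zero mode contributes $(N-\lambda q)^2/(2L^d)$ to the energy, with $N$ conserved and $\langle N\rangle_0=0$. Adding all modes, we find
\begin{equation}
\langle W\rangle=\frac{1}{2L^d}\sum_k|\hat g(k)|^2\left|\int_0^\tau\dot\lambda(t)\,e^{-i|k|t}dt\right|^2 .
\label{Wsc}
\end{equation}

Let $\varrho$ be the uniform probability density on the ball of radius $\tau/2$. We choose $\dot\lambda$ to be the density of $x_1+\tau/2$ under $\varrho$, that is,
\begin{equation}
\dot\lambda(t) \ \propto \ [t(\tau-t)]^{(d-1)/2}\, .
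\end{equation}
By rotational symmetry, the modulus of the time integral in (\ref{Wsc}) is then $|\hat\varrho(k)|$. Parseval's identity and Young's inequality give
\begin{equation}
\langle W\rangle=\tfrac12\|g*\varrho\|_2^2\leq\tfrac12\|g\|_1^2\|\varrho\|_2^2=\frac{q^2}{2\Vol(\tau/2)}\, .
\end{equation}
Together with the lower bound, this proves
\begin{equation}
\lim_{\tau\to\infty}\Vol(\tau/2)\,\Sigma_{\min}(\tau) \ = \ \frac{q^2}{2T}\, .
\label{sharp1}
\end{equation}
Thus (\ref{main}) is an equality for this model in every dimension.

\subsection{Entropy change in conformal field theory}

We next saturate the entropic bound (\ref{thermal}), in theories that may be strongly interacting. Consider a unitary, modular invariant conformal field theory with discrete spectrum, on a circle of length $L$. Both chiralities have central charge $c$, and the energy density is $\Theta=\Theta_++\Theta_-$.

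We use two standard facts. First, in equilibrium~\cite{BCN,Aff},
\begin{equation}
\langle\Theta_\pm\rangle=\frac\varepsilon2\, ,\quad F=-\varepsilon L\, ,\quad TS=2\varepsilon L\, ,\quad\varepsilon=\frac{\pi cT^2}{6}\, ,
\label{Cardy}
\end{equation}
up to terms exponentially small in $L$, which we omit. Second, circle diffeomorphisms $\psi$ are unitarily implemented and act as~\cite{FH,GLM}
\begin{equation}
\Theta_\pm(y) \ \to \ \psi'(y)^2\,\Theta_\pm(\psi(y))-\frac{c}{24\pi}\{\psi,y\}\, ,
\label{Schw}
\end{equation}
where $\{\psi,y\}=(\psi''/\psi')'-\frac12(\psi''/\psi')^2$. The Hamiltonians $H[f]=\int f\,\Theta\,dx$ generate the diffeomorphisms that move the two chiralities with velocities $\pm f$.

For smooth $f>0$, introduce the optical coordinate $dy=dx/f$. By (\ref{Schw}), $H[f]$ is the homogeneous Hamiltonian on a circle of length $\int dx/f$, shifted by a constant. Its free energy is
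\begin{equation}
F[f] \ = \ -\int\left(\varepsilon+\frac{c}{24\pi}f'^2\right)\frac{dx}{f}\, .
\label{Ff}
\end{equation}
We take $H_0=H[1]$ and $H_1=H[f_1]$, where $f_1=1/(1+g)$ and $g\geq0$ is smooth and supported in $|x|<R$. The optical length grows by $\ell=\int g$, so that
\begin{equation}
\Delta S=2\varepsilon\ell/T\, ,\qquad c_V=\pi cT/3\, .
\end{equation}
Outside the driven region both states have the energy density $\varepsilon$, and the connected thermal correlations of $\Theta$ decay exponentially. Conditions (\ref{E1}) and (\ref{E2}) therefore hold.

Here we can go further than (\ref{thermal}) and obtain an explicit bound for all $\tau$. We use the variational principle behind the BF inequality, with a trial state whose temperature is changed inside the light cone. Representing a temperature profile by a weighted Hamiltonian goes back to Luttinger~\cite{Lut}. Let $\omega>0$ be smooth, equal to a constant $b$ near $|x|\leq r=R+\tau/2$, and equal to one far away. Then
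\begin{equation}
H[\omega f_1] \ = \ bH_1+H[\omega-b]\, ,
\end{equation}
and the last term commutes with $u$ by (\ref{loc}). The state $u\rho_0u^\dagger$ has entropy $S_0$, and the mean of $H_1$ in it is $\langle H_0\rangle_0+\langle W\rangle$. The variational principle thus gives
\begin{equation}
F[\omega f_1] \ \leq \ b\langle W\rangle+\varepsilon\int(\omega-2)\,dx\, .
\end{equation}
On the other hand, (\ref{Ff}) implies
\begin{equation}
F[\omega f_1] \ = \ b\,\Delta F+\varepsilon\ell\,(b-b^{-1})+F[\omega]\, .
\end{equation}
Combining the two, we find
\begin{align}
b\left(\langle W\rangle-\Delta F\right) \ \geq \ &\varepsilon\ell\,(b-b^{-1})\nonumber\\
&-\int\left[\varepsilon(\omega-1)^2+\frac{c}{24\pi}\omega'^2\right]\frac{dx}{\omega}\, .
\label{var}
\end{align}

After the limit $L\to\infty$, we let $\omega$ approach $1+(b-1)e^{-2\pi T(|x|-r)}$ for $|x|>r$. The two terms in the square bracket are then equal in this region, and the integral in (\ref{var}) becomes
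\begin{equation}
2r\varepsilon\,\frac{(b-1)^2}{b}+\frac{2\varepsilon}{\pi T}\,(b-1-\ln b) \ \leq \ \varepsilon\mathcal L\,\frac{(b-1)^2}{b}\, .
\end{equation}
Here $\mathcal L=2r+2\beta/\pi$, and we used $\ln b\geq1-1/b$. The choice $b=1+\ell/\mathcal L$ yields $\langle W\rangle-\Delta F\geq\varepsilon\ell^2/(\mathcal L+\ell)$. In other words, every local protocol obeys
\begin{equation}
\langle W\rangle \ \geq \ \Delta F+\frac{3(\Delta S)^2}{2\pi c\,(\tau+2R+\ell+2\beta/\pi)}\, ,
\label{CFTlow}
\end{equation}
for all durations and all temperatures.

To approach this bound, we drive with $H[f_t]$, where $f_t=1/(1+\lambda(t)g)$ and $\lambda(t)=\Lambda(t/\tau)$. The function $\Lambda$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The factors in (\ref{fact}) then implement diffeomorphisms supported in $|x|<r$, so the protocol is local.

Let $\psi_\pm(y)$ be the initial position of the ray that ends at the optical coordinate $y$ of $H_1$. We insert (\ref{Schw}) and (\ref{Cardy}) into the final energy. Using $\int\psi_\pm'dy=L$ and $\int dy=L+\ell$, we get
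\begin{equation}
\langle W\rangle-\Delta F=\sum_\pm\int\!dy\left[\frac\varepsilon2(\psi_\pm'-1)^2+\frac{c}{48\pi}\frac{\psi_\pm''^2}{\psi_\pm'^2}\right] .
\label{Wpsi}
\end{equation}

Consider a right-moving ray that passes $x=-R$ at time $s$. It reaches $x$ at the time $t(x,s)$ determined by $\partial_xt=1+\lambda(t)g(x)$. It leaves the driven region at $h(s)=t(R,s)$. Up to additive constants, its initial position is $-s$ and its final optical coordinate is $-h(s)$. Its chirality therefore contributes
\begin{equation}
\int ds\left[\frac\varepsilon2\,\frac{(h'-1)^2}{h'}+\frac{c}{48\pi}\,\frac{h''^2}{h'^3}\right]
\end{equation}
to (\ref{Wpsi}). Differentiation of the ray equation with respect to $s$ gives
\begin{equation}
h'(s) \ = \ \exp\int_{-R}^{R}\dot\lambda(t(x,s))\,g(x)\,dx\, .
\end{equation}
Since $0\leq t(x,s)-s\leq2R+\ell$, we have, uniformly in $s$,
\begin{equation}
h'=1+\frac\ell\tau\Lambda'(s/\tau)+O(\tau^{-2})\, ,\qquad h''=O(\tau^{-2})\, .
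\end{equation}
Moreover, $h'=1$ outside an interval of length $\tau+O(1)$. Left-moving rays are treated in the same way, and so
\begin{equation}
\langle W\rangle-\Delta F \ = \ \frac{\varepsilon\ell^2}{\tau}\int_0^1\Lambda'(z)^2dz+O(\tau^{-2})\, .
\end{equation}
The infimum of the last integral over admissible $\Lambda$ is one. In combination with (\ref{CFTlow}), this proves
\begin{equation}
\lim_{\tau\to\infty}\tau\,T\,\Sigma_{\min}(\tau) \ = \ \frac{3(\Delta S)^2}{2\pi c}\, .
\label{sharp2}
\end{equation}
As $\Vol(\tau/2)=\tau$ and $c_V=\pi cT/3$, this is equality in (\ref{thermal}).

We close with some remarks on (\ref{sharp1}) and (\ref{sharp2}).

\begin{enumerate}
\item Neither the power of $\tau$ nor the constant in (\ref{main}) can be improved for the class of systems considered. The midpoint in (\ref{u}) is essential here. A light cone drawn from the start of the protocol would lose a factor $2^d$. Equation (\ref{sharp1}) also shows that the familiar $1/\tau$ law cannot be a universal lower bound for $d\geq2$.

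\item For a given $\Delta S$, the least dissipated work in (\ref{sharp2}) does not depend on the temperature. It has the Planckian form $\hbar/\tau$ found in Ref.~\cite{RP} for a resonant level. For $c=1$ it equals the energy that Pendry's bound~\cite{Pen} assigns to two free channels carrying a total entropy $|\Delta S|$ in the time $\tau$.

\item We do not claim that every model saturates (\ref{main}). Diffusive systems are expected to dissipate more, and Lieb--Robinson velocities are usually not optimal. For $d\geq2$ we have attained the bound with a change of charge. Whether it can also be attained there with a pure change of entropy remains open.
\end{enumerate}

\section{Conclusions\label{S6}}

We have strengthened JI for quantum fields and many-body systems by a positive term that depends on the duration of the process. The exact bound (\ref{rem}) holds for the real-time work of any local protocol and contains only equilibrium data. Under the two equilibrium conditions (\ref{E1}) and (\ref{E2}), it takes the thermodynamic form (\ref{main}), which treats entropy and conserved chemical constituents on the same footing. We verified these conditions for lattice systems at high temperature and for the field theories of Sec.~\ref{S5}. For a general interacting QFT they remain assumptions. The constant in (\ref{main}) is optimal in every dimension, and in conformal field theory we obtained the explicit bound (\ref{CFTlow}) for all durations.

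At a thermal critical point, (\ref{rem}) still applies, but the variances grow faster than the volume and screening may fail. It would be interesting to find the sharp law in that case. Another question is under which dynamical conditions the signal velocity in (\ref{main}) can be replaced by the speed of sound.

\appendix

\section{Equilibrium conditions for lattice systems\label{A}}

We derive (\ref{E1}) and (\ref{E2}) in the setting of Sec.~\ref{S4}. Let $\langle\cdots\rangle_\bb$ denote the Gibbs average for $H_\bb-\bm\mu\cdot\bm N$. Above a threshold temperature fixed by this finite-range interaction, the following facts are known~\cite{Kli,Cap}. They hold with some $\xi>0$ and with constants independent of $L$.

\begin{enumerate}
\item[(a)] The bulk state converges locally, as $L\to\infty$, to a translation-invariant state, and
\begin{equation}
|\langle e_xe_y\rangle_\bb-\langle e_x\rangle_\bb\langle e_y\rangle_\bb|\leq\mathrm{const}\ e^{-|x-y|/\xi}\, .
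\end{equation}

\item[(b)] Local perturbations act locally. For $O=e_x$ or $O=e_xe_y$, supported at a distance $l$ from the origin,
\begin{equation}
|\langle O\rangle_i-\langle O\rangle_\bb|\leq\mathrm{const}\ e^{-l/\xi}\, .
\end{equation}
This constant may depend on the fixed operators $V(0)$ and $V(\tau)$.
\end{enumerate}

By (b) and $|\Delta\Omega|\leq\|V(\tau)-V(0)\|$, the vector $\bm D$ is bounded uniformly in $L$. It therefore converges along a subsequence. Summing (b) over $|x|>r$ gives (\ref{E1}).

For (\ref{E2}), we write $A_i$, up to a constant, as $A'+A_i''$, where
\begin{equation}
A' \ = \sum_{r^{1/4}<|x|\leq r}e_x\, .
\end{equation}
The remainder $A_i''$ contains the central sites and the local perturbation, and $\|A_i''\|=O(r^{d/4})$. By (b), the variances of $A'$ in $\rho_i$ and in the bulk state differ by $O(r^{2d}e^{-r^{1/4}/\xi})$. By (a), the bulk variance in the limit $L\to\infty$ is $\Vol(r)\,\bm\zeta\cdot\chi\bm\zeta+o(r^d)$. The triangle inequality for standard deviations now gives
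\begin{equation}
\limsup_{L\to\infty}\sqrt{C_i} \ \leq \ \sqrt{\Vol(r)\,\bm\zeta\cdot\chi\bm\zeta}+o(r^{d/2})\, ,
\end{equation}
which is (\ref{E2}).

\end{document}
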